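\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Sph{{\mathbb S}^2}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\gS{{\mathfrak S}}
\def\xc{{\rm xc}}
\def\jx{\langle x\rangle}
\def\coul{\star|\cdot|^{-1}}

\title{Density functional perturbation theory to all orders \\ for the Kohn-Sham LDA model in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We justify density functional perturbation theory, to all orders, for molecules in $\R^3$ described by the Kohn-Sham model in the local density approximation (LDA), whose functional is not smooth at zero density. We consider a non-degenerate ground state satisfying a transversality condition at infinity, which we prove to be generic. The energy then has a complete Taylor expansion in the external potential and the nuclear positions, Wigner's $(2n+1)$-rule holds, and hyperpolarizabilities of all orders are well defined. We also show that the usual Rayleigh-Schr\"odinger expansion of the density matrix breaks down at a finite order when the highest occupied orbital is simple and has a nodal line at infinity. The proofs rest on a perturbation scheme in coordinates that follow the nodal sets of the orbitals.
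\end{abstract}

\section{Introduction}

Polarizabilities, hyperpolarizabilities, force constants and anharmonic constants are derivatives of the ground state energy of a molecule. In Kohn-Sham theory, they are computed by density functional perturbation theory (DFPT)~\cite{BGT,GV,Gon}. One expands the orbitals in powers of the perturbation, solves one linear system at each order, and recovers the energy up to order $2n+1$ from the orbitals up to order $n$ (Wigner's rule, see~\cite{Ang}).

This procedure has been justified for models that depend smoothly on the orbitals. Canc\`es and Le Bris~\cite{CL} treated the Hartree-Fock model. Canc\`es and Mourad~\cite{CM14} proved that the reduced Hartree-Fock (rHF) ground state of a molecule is an analytic function of the external potential, and rHF crystals are studied in~\cite{CLew,Lev}. The local density approximation (LDA) is not such a model: its exchange-correlation energy density behaves like $-\rho^{4/3}$ for small $\rho$, and the density of a molecule vanishes at infinity. The extension of DFPT to the LDA model in $\R^3$ was left open for this reason in~\cite[Section~5]{CM14}. First-order results, including for uniform electric fields, can be found in~\cite{CM16,CM18}, and the linearized LDA equations are analyzed on bounded domains in~\cite{Chen}. We are not aware of any result at higher orders.

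The difficulty is concentrated near the nodal surfaces of the highest occupied orbital. Let $e^{-\kappa_1|x|}$ and $e^{-\kappa_2|x|}$ be the decay rates of the two highest orbitals. At a small distance $t$ from such a surface, the density is roughly
$$
e^{-2\kappa_1|x|}\,(t^2+\delta^2), \qquad \delta=e^{-(\kappa_2-\kappa_1)|x|}.
$$
A perturbation moves the surface, so that each derivative of $\rho^{4/3}$ costs an exponentially large factor $1/\delta$. Nodal planes are known in the physics literature to cause anomalies in the asymptotics of Kohn-Sham potentials~\cite{DG,GGB}.

The purpose of this article is to determine what survives of DFPT. We work at a non-degenerate local minimizer, as proposed in~\cite{CM14}, and obtain three results.
\begin{itemize}
\item If the nodal sets of the three highest orbitals are transversal at infinity, the energy has a Taylor expansion to all orders and Wigner's rule holds (Theorem~\ref{th:main}). Nuclear displacements and uniform electric fields are included.
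\item This transversality holds for an open and dense set of external potentials (Theorem~\ref{th:generic}).
\item The density matrix behaves differently. When the highest orbital is simple, the density matrix has an expansion to all orders if and only if this orbital has no nodal line at infinity. Otherwise the expansion stops at a finite order, for which we give an explicit bound (Theorem~\ref{th:failure}). The LDA analogue of~\cite[Theorem~5]{CM14} is therefore false.
\end{itemize}

Our method is to expand, together with the orbitals, a change of coordinates, chosen so that the correction at each order is small \emph{relative to the density}. Changes of coordinates were used by Hunziker~\cite{Hun} to follow moving nuclei, and are classical for free boundaries~\cite{KN}. The substitution that removes the change of coordinates from the linearized equation is Alinhac's ``good unknown''~\cite{Ali}. Angular limits of eigenfunctions at infinity were studied in~\cite{HHS}, and the use of Sard's theorem for generic properties of eigenfunctions goes back to~\cite{Uhl}.

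Section~\ref{sec:model} presents the model and the transversality condition. The perturbation scheme and the main theorem are in Section~\ref{sec:DFPT}, and the density matrix is studied in Section~\ref{sec:DM}. Section~\ref{sec:ext} discusses the scope of the results. All proofs are gathered in Section~\ref{sec:proofs}.

\section{Some properties of the LDA model}
\label{sec:model}

We write $r=|x|$, $\omega=x/r$, $\jx=(1+r^2)^{1/2}$, and $B_R$ for the ball of radius $R$ centered at $0$. We fix a radial function $\zeta\in C^\infty_{\rm c}(B_2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$, and set $\zeta_L=\zeta(\cdot/L)$. The orbitals are real, and spin is omitted.

\subsection{Non-degenerate ground states}

The unperturbed external potential is
$$
V(x)=-\sum_{k=1}^K z_k\,v(x-R_k)+U(x), \qquad z_k>0, \quad U\in C^\infty_{\rm c}(\R^3),
$$
where the $R_k$ are distinct. The function $v$ is either $|\cdot|^{-1}$ (point nuclei) or its convolution with a smooth compactly supported radial probability density (smeared nuclei). The energy of a column vector $\Phi\in H^1(\R^3;\R^N)$ of orbitals is
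$$
E(\Phi,V)=\frac12\int|\nabla\Phi|^2+\int V|\Phi|^2+\frac12\iint\frac{|\Phi(x)|^2|\Phi(y)|^2}{|x-y|}\,dx\,dy+\int e_\xc(|\Phi|^2).
$$
We assume that $e_\xc\in C^1([0,\infty))\cap C^\infty((0,\infty))$, that $e_\xc(0)=0$, and that $v_\xc=e_\xc'$ satisfies
\begin{equation}\label{eq:xc}
\forall k\in\N,\quad\forall t>0,\qquad |t^kv_\xc^{(k)}(t)|\le C_k\,t^{1/3}.
\end{equation}
This covers the X$\alpha$ model $e_\xc(t)=-ct^{4/3}$ and the Perdew-Wang functional~\cite{PW}. For the existence of ground states, see~\cite{AC}. The Kohn-Sham equations are
\begin{equation}\label{eq:KS}
H_{\Phi,V}\Phi=\Lambda\Phi,\quad \int\Phi\Phi^T=I,\qquad H_{\Phi,V}=-\frac12\Delta+V+|\Phi|^2\coul+v_\xc(|\Phi|^2).
\end{equation}
They are invariant under $(\Phi,\Lambda)\mapsto(O\Phi,O\Lambda O^T)$ for $O\in O(N)$.

We fix a solution $(\Phi_0,\Lambda_0)$, with $\Phi_0=(\phi_1,\dots,\phi_N)^T\in H^2$ and $\Lambda_0={\rm diag}(\epsilon_1,\dots,\epsilon_N)$. We set $\rho_0=|\Phi_0|^2$, $H_0=H_{\Phi_0,V}$, and
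$$
\cL\Psi=(H_0-\Lambda_0)\Psi+2\big((\Phi_0\cdot\Psi)\coul\big)\Phi_0+2v_\xc'(\rho_0)(\Phi_0\cdot\Psi)\Phi_0 .
$$
The orbitals are \emph{numbered from the top}. Our non-degeneracy assumptions are the following.
\begin{description}
\item[(A1)] The numbers $\epsilon_N\le\dots\le\epsilon_1<0$ are the $N$ lowest eigenvalues of $H_0$, counted with multiplicity, and the rest of the spectrum lies above $\epsilon_1+c$ for some $c>0$.
\item[(A2)] There is $c>0$ such that $\langle\cL\Psi,\Psi\rangle\ge c\|\Psi\|_{H^1}^2$ for all $\Psi\in H^1$ with $\int\Psi\Phi_0^T=0$.
\end{description}
By (A1), we may take $\phi_N>0$. In particular, $\rho_0$ is bounded below on compact sets.

\begin{lemma}\label{lem:IFT}
Assume (A1) and (A2), and let $V'$ be close enough to $V$ in $L^2+L^\infty$.
\begin{enumerate}
\item Equations~\eqref{eq:KS} with potential $V'$ have a unique solution $(\Phi_{V'},\Lambda_{V'})$ near $(\Phi_0,\Lambda_0)$ in $H^2\times\R^{N\times N}$ such that $\int\Phi_{V'}\Phi_0^T$ is symmetric. It depends continuously on $V'$ and satisfies (A1) and (A2) after a rotation.
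\item Let $\cE(V')=E(\Phi_{V'},V')$. For all orthonormal $\Phi$ close enough to $\Phi_0$ in $H^1$,
$$
0\le E(\Phi,V')-\cE(V')\le C\min_{O\in O(N)}\|O\Phi-\Phi_{V'}\|_{H^1}^2.
$$
\item If $(\Phi,\Lambda)$ is close enough to $(\Phi_0,\Lambda_0)$ in $H^2\times\R^{N\times N}$, there is $O\in O(N)$, which tends to $I$ as $\Phi\to\Phi_0$, such that
$$
\|O\Phi-\Phi_{V'}\|_{H^2}+|O\Lambda O^T-\Lambda_{V'}|\le C\Big(\|H_{\Phi,V'}\Phi-\Lambda\Phi\|_{L^2}+\Big|\int\Phi\Phi^T-I\Big|\Big).
$$
\end{enumerate}
\end{lemma}

Throughout the article, ``ground state'' refers to this branch of local minimizers.

\subsection{Transversality at infinity}

Let $z=\sum_kz_k-N$ be the total charge, and set
$$
\kappa_i=\sqrt{-2\epsilon_i},\qquad g_i(r)=r^{z/\kappa_i-1}e^{-\kappa_ir},\qquad u_i=\phi_i/g_i .
$$
Thus $\kappa_1\le\kappa_2\le\dots\le\kappa_N$.

\begin{lemma}\label{lem:amp}
Assume (A1). As $r\to\infty$, the function $\omega\mapsto u_i(r\omega)$ converges in $C^1(\Sph)$ to a function $A_i$. Moreover $A_N>0$.
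\end{lemma}

We call $A_i$ the amplitude of $\phi_i$. The transversality condition reads as follows.
\begin{description}
\item[(A3)] For $1\le j\le\min(N,3)$, zero is a regular value of $(A_1,\dots,A_j):\Sph\to\R^j$.
\end{description}
In words, the nodal lines of $A_1$ are regular, $A_2$ has simple zeros along them, and $A_3$ does not vanish at these zeros. If an eigenvalue is degenerate, any orthonormal basis of its eigenspace may be used.

\begin{proposition}\label{prop:ex}
Under (A1), condition (A3) holds in each of the following cases:
\begin{enumerate}
\item $N=1$;
\item the potential in $H_0$ is radial, and the eigenspace of $\epsilon_1$ has a single angular momentum;
\item $N=2$, $H_0$ commutes with the reflection $x_3\mapsto-x_3$, and $\phi_1$ is odd. In this case $A_1$ vanishes on the equator.
\end{enumerate}
For $N=2$, $U=0$, and two point nuclei of charge $Z$ located at $(0,0,\pm a/Z)$, with $a$ large and then $Z$ large, there is a solution satisfying (A1) and (A2) to which the third case applies.
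\end{proposition}

To state that (A3) is generic, we use the norm
$$
\|q\|_*=\inf_{q=q'+q''}\Big(\max_{k\le2}\|\jx^{3/2+k}\nabla^kq'\|_{L^\infty}+\|\jx^{10}q''\|_{L^\infty}\Big).
$$

\begin{theorem}[transversality is generic]\label{th:generic}
Assume (A1) and (A2), and let $\eta>0$ be small. In the ball $\{U'\in C^\infty_{\rm c}(\R^3),\ \|U'\|_*<\eta\}$, the potentials $U'$ for which the ground state of $V+U'$ has simple occupied eigenvalues and satisfies (A3) form an open and dense set for $\|\cdot\|_*$.
\end{theorem}

\section{Density functional perturbation theory in moving coordinates}
\label{sec:DFPT}

We consider perturbations depending on a parameter $\beta\in\R^d$, of the form
$$
V_\beta(x)=-\sum_{k=1}^Kz_k\,v(x-R_k-T_k\beta)+U(x)+\sum_{j=1}^d\beta_jW_j(x).
$$
The matrices $T_k\in\R^{3\times d}$ describe displacements of the nuclei. The potentials $W_j$ are \emph{tempered}: they are smooth, and there is $m$ such that $|\nabla^kW_j|\le C_k\jx^m$ for all $k$. Uniform electric fields are an example. We write $W_j\in C^\infty_{\rm b}$ when one can take $m=0$. If this holds for all $j$, Lemma~\ref{lem:IFT} provides a ground state for small $\beta$, which we denote by $(\Phi_\beta,\Lambda_\beta)$.

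\subsection{The perturbation scheme}

For a diffeomorphism $\Theta$ of $\R^3$, let $J_\Theta=\det\nabla\Theta$, and define $\Delta_\Theta$ by $\Delta_\Theta(f\circ\Theta)=(\Delta f)\circ\Theta$. The pair $(\widetilde\Phi\circ\Theta^{-1},\Lambda)$ solves~\eqref{eq:KS} with potential $V_\beta$ if and only if the two quantities
$$
\cF=-\frac12\Delta_\Theta\widetilde\Phi+\widetilde v\,\widetilde\Phi-\Lambda\widetilde\Phi,\qquad \cN=\int\widetilde\Phi\widetilde\Phi^TJ_\Theta-I
$$
vanish, where
\begin{equation}\label{eq:vtilde}
\widetilde v(x)=V_\beta(\Theta(x))+\int\frac{|\widetilde\Phi(y)|^2J_\Theta(y)}{|\Theta(x)-\Theta(y)|}\,dy+v_\xc(|\widetilde\Phi(x)|^2).
\end{equation}

Fix a large radius $r_0$, and functions $\eta_k\in C^\infty_{\rm c}(B_{r_0})$ with disjoint supports such that $\eta_k=1$ near $R_k$. We insert in $\cF$ and $\cN$ the formal series
\begin{equation}\label{eq:ansatz}
\widetilde\Phi=\Phi_0+\sum_{\alpha\ne0}\beta^\alpha\Psi_\alpha,\qquad
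\Theta={\rm id}+\sum_k\eta_kT_k\beta+\sum_{\alpha\ne0}\beta^\alpha X_\alpha,\qquad
\Lambda=\Lambda_0+\sum_{\alpha\ne0}\beta^\alpha M_\alpha,
\end{equation}
where $\alpha\in\N^d$ and the vector fields $X_\alpha$ vanish on $B_{r_0}$. All integrands are expanded pointwise. The coefficients of $\beta^\alpha$ vanish if and only if $(\Psi_\alpha,X_\alpha,M_\alpha)$ solves
\begin{equation}\label{eq:lin}
\cL\Psi+\cT X-M\Phi_0=F,\qquad \int\big(\Psi\Phi_0^T+\Phi_0\Psi^T+\Phi_0\Phi_0^T\,{\rm div}X\big)=S,
\end{equation}
with right-hand sides $F=F_\alpha$ and $S=S_\alpha=S_\alpha^T$ that depend only on the terms of lower order. Here
\begin{align*}
\cT X&=\sum_{a,b}\partial_aX^b\,\partial_a\partial_b\Phi_0+\frac12(\Delta X)\cdot\nabla\Phi_0+(X\cdot\nabla V+h_X)\Phi_0,\\
h_X(x)&=\int\rho_0(y)\left(\frac{{\rm div}X(y)}{|x-y|}-\frac{(x-y)\cdot(X(x)-X(y))}{|x-y|^3}\right)dy .
\end{align*}
Standard DFPT is the choice $X_\alpha=0$.

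\subsection{Admissible solutions}

We write $f\preceq g$ if $|f|\le C\jx^mg$ for some $C$ and $m$. For $\kappa\ge0$, let $\cY_\kappa$ be the space of functions $f\in L^2_{\rm loc}(\R^3)$ that are locally in $L^4$ away from the nuclei and satisfy $\|f\|_{L^4(B(x,1))}\preceq e^{-\kappa r}$ for large $r$. Let $\cZ_\kappa$ be the space of functions $f$ such that $f$, $\nabla f$ and $\nabla^2f$ are in $\cY_\kappa$.

By the Sobolev embedding, $f\in\cZ_\kappa$ implies $\|f\|_{C^{1,1/4}(B(x,1))}\preceq e^{-\kappa r}$ for large $r$. Consequently $\cZ_0\cZ_\kappa\subset\cZ_\kappa$, and $1/f\in\cZ_0$ if $f\in\cZ_0$ is bounded below by a positive constant.

A triple $(\Psi,X,M)$, with $\Psi=(\psi_1,\dots,\psi_N)^T$, is called \emph{admissible} if
\begin{enumerate}
\item[(i)] $\psi_i\in\cZ_{\kappa_i}$ for all $i$, and $|\Psi|\preceq|\Phi_0|$;
\item[(ii)] $X\in(\cZ_0)^3$, and $X=0$ on $B_{r_0}$;
\item[(iii)] $M_{ij}=0$ whenever $\kappa_j<\kappa_i$.
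\end{enumerate}
The essential requirement is $|\Psi|\preceq|\Phi_0|$, which compensates the singularity of $v_\xc$ at every order.

\begin{lemma}\label{lem:lin}
Assume (A1)--(A3), and let $r_0$ be large enough.
\begin{enumerate}
\item For all $F\in\prod_i\cY_{\kappa_i}$ and all symmetric matrices $S$, system~\eqref{eq:lin} has an admissible solution, which can be chosen to depend linearly on $(F,S)$.
\item If the triples of order less than $|\alpha|$ are admissible, then $F_\alpha\in\prod_i\cY_{\kappa_i}$ and $S_\alpha$ is finite.
\end{enumerate}
\end{lemma}

The series~\eqref{eq:ansatz} are therefore defined to all orders.

\subsection{Main result}

Fix $n\ge1$. In~\eqref{eq:ansatz}, keep the terms with $|\alpha|\le n$, and multiply $\Psi_\alpha$ and $X_\alpha$ by $\zeta_L$. Here $L=|\beta|^{-1/m}$, and $m$ is a large number depending on $n$ and on the $W_j$. We denote the result by $(\widetilde\Phi_\beta,\Theta_\beta,\Lambda^{[n]}_\beta)$. For small $\beta$, the map $\Theta_\beta$ is a diffeomorphism, and we set
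$$
\Phi^{[n]}_\beta=\widetilde\Phi_\beta\circ\Theta_\beta^{-1},\qquad
\widehat\Phi^{[n]}_\beta=\Big(\int\Phi^{[n]}_\beta(\Phi^{[n]}_\beta)^T\Big)^{-1/2}\Phi^{[n]}_\beta .
$$

\begin{theorem}[LDA perturbation theory to all orders]\label{th:main}
Assume (A1)--(A3), and let the $W_j$ be tempered. There are real numbers $\cE_\alpha$, $\alpha\in\N^d$, such that the following holds for every $n\ge1$ as $\beta\to0$.
\begin{enumerate}
\item {\rm Approximate solutions:} the pair $(\Phi^{[n]}_\beta,\Lambda^{[n]}_\beta)$ solves~\eqref{eq:KS} with potential $V_\beta$, up to an error $\cO(|\beta|^{n+1})$ in $L^2\times\R^{N\times N}$, and
\begin{equation}\label{eq:Eexp}
E(\widehat\Phi^{[n]}_\beta,V_\beta)=\sum_{|\alpha|\le2n+1}\cE_\alpha\beta^\alpha+\cO(|\beta|^{2n+2}).
\end{equation}
\item {\rm Ground states and Wigner's rule:} if the $W_j$ are in $C^\infty_{\rm b}$, there are orthogonal matrices $O_\beta\to I$ such that
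\begin{gather}
\|\Phi_\beta-O_\beta\Phi^{[n]}_\beta\|_{H^2}+|\Lambda_\beta-O_\beta\Lambda^{[n]}_\beta O_\beta^T|=\cO(|\beta|^{n+1}),\label{eq:orb}\\
0\le E(\widehat\Phi^{[n]}_\beta,V_\beta)-\cE(V_\beta)=\cO(|\beta|^{2n+2}).\label{eq:Wigner}
\end{gather}
Hence $\cE(V_\beta)$ has the complete Taylor expansion $\sum_\alpha\cE_\alpha\beta^\alpha$. For $f\in C^\infty_{\rm b}$, the quantity $\int f|\Phi_\beta|^2$ also has a complete Taylor expansion.
\item {\rm Unbounded fields:} let $\cE^R_\alpha$ be the Taylor coefficients of the ground state energy when each $W_j$ is replaced by $\zeta_RW_j$. Then $\cE_\alpha^R=\cE_\alpha+\cO(R^{-k})$ as $R\to\infty$, for all $\alpha$ and $k$.
\item {\rm Smoothness:} if the $W_j$ are in $C^\infty_{\rm c}$ and $\epsilon_1,\dots,\epsilon_N$ are distinct, then $\beta\mapsto\cE(V_\beta)$ is $C^\infty$ in a neighborhood of $0$.
\end{enumerate}
\end{theorem}

The coefficients in~\eqref{eq:Eexp} are absolutely convergent integrals that involve only the triples of order at most $n$. For $W_j=x_j$ there is no ground state, and the third statement gives a meaning to the polarizability and to all the hyperpolarizabilities. For $W_j=0$, the fourth statement says that the Born-Oppenheimer surface is smooth.

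\section{Expansion of the density matrix}
\label{sec:DM}

We now take $d=1$ and $V_\beta=V+\beta W$, with $W\in C^\infty_{\rm c}(\R^3)$. Let $\gamma_\beta$ be the orthogonal projector on the span of the components of $\Phi_\beta$. As in~\cite{CM14}, we measure it in the space $\gS_{1,1}$ of trace-class operators $T$ such that $|\nabla|T|\nabla|$ is trace class. A function of $\beta$ with values in a Banach space is said to have an \emph{expansion of order $\sigma$} if it is equal to a polynomial up to $\cO(|\beta|^\sigma)$.

\begin{theorem}[breakdown of the Rayleigh-Schr\"odinger expansion]\label{th:failure}
Assume (A1)--(A3), $N\ge2$ and $\epsilon_2<\epsilon_1$. Assume also that $t^{-1/3}v_\xc(t)\to-c_0\ne0$ as $t\to0$.
\begin{enumerate}
\item If $A_1$ has no zero, then $\gamma_\beta$ has expansions of all orders in $\gS_{1,1}$, for every $W$.
\item If $A_1$ has a zero, there is a proper linear subspace $\cV$ of $C^\infty_{\rm c}(\R^3)$ such that, for all $W\notin\cV$, $\gamma_\beta$ has no expansion in $\gS_{1,1}$ of any order
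$$
\sigma>\sigma_*:=\frac32+\frac{5\kappa_2}{3(\kappa_2-\kappa_1)} .
$$
\end{enumerate}
\end{theorem}

In the second case, the energy is a $C^\infty$ function of $\beta$ if the occupied eigenvalues are simple, while the density matrix is not $C^k$ for any $k>\sigma_*$. This happens for the diatomic ions of Proposition~\ref{prop:ex}. The condition that $A_1$ has a zero is stable under the perturbations of Theorem~\ref{th:generic}, so the breakdown is not an effect of symmetry.

\section{Extensions and limitations}
\label{sec:ext}

The results apply to spin-restricted closed-shell systems, for which the density is $2|\Phi|^2$ and $z=\sum_kz_k-2N$; only constants change in the proofs. The following questions are not settled here.
\begin{itemize}
\item Fractional occupation numbers, treated in~\cite{CM14} for the rHF model, are excluded by (A1).
\item Symmetry can force (A3) to fail, for instance when the highest orbital has two intersecting nodal planes. We do not know whether the energy is smooth in that case.
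\item We do not prove that the series $\sum_\alpha\cE_\alpha\beta^\alpha$ converges, nor that the exponent $\sigma_*$ is optimal.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

We set $G(\xi)=v_\xc(|\xi|^2)\xi$ for $\xi\in\R^N$. By~\eqref{eq:xc}, $G$ is $C^1$ and $|G'(\xi)|\le C|\xi|^{2/3}$.

\subsection{Proof of Lemma~\ref{lem:IFT}}

Since $H^2\subset L^\infty$, the map
$$
(\Phi,\Lambda)\mapsto\Big(H_{\Phi,V'}\Phi-\Lambda\Phi,\ \frac12\int\big(\Phi\Phi^T+\Phi\Phi_0^T-\Phi_0\Phi^T\big)-\frac12I\Big)
$$
is $C^1$ from $H^2\times\R^{N\times N}$ to $L^2\times\R^{N\times N}$, and it is affine in $V'$. Its zeros are the solutions of~\eqref{eq:KS} for which $\int\Phi\Phi_0^T$ is symmetric. Its differential at $(\Phi_0,\Lambda_0)$, for $V'=V$, is
\begin{equation}\label{eq:iso}
(\Psi,M)\mapsto\Big(\cL\Psi-M\Phi_0,\ \int\Psi\Phi_0^T\Big).
\end{equation}
This is an isomorphism. Indeed, given $(F,P)$, write $\Psi=P\Phi_0+\Psi^\perp$ with $\int\Psi^\perp\Phi_0^T=0$. By (A2) and the Lax-Milgram lemma, exactly one $\Psi^\perp\in H^1$ makes $\cL\Psi-F$ of the form $M\Phi_0$, and $\Psi\in H^2$ by elliptic regularity.

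The implicit function theorem gives the solution in the first statement. Conditions (A1) and (A2) are open, so they persist. The local inverse is Lipschitz, uniformly in $V'$. This gives the third statement, once $O$ is chosen by polar decomposition so that $\int O\Phi\Phi_0^T$ is symmetric.

Finally, $E(\cdot,V')$ is $C^2$ on $H^1$. For orthonormal $\Phi$ near $\Phi_0$, put $\Psi=O\Phi-\Phi_{V'}$. Taylor's formula for the Lagrangian gives
$$
E(\Phi,V')-\cE(V')=\langle\cL_{V'}\Psi,\Psi\rangle+o(\|\Psi\|_{H^1}^2),
$$
where $\cL_{V'}$ is the analogue of $\cL$ at $\Phi_{V'}$. This gives the upper bound in the second statement. If $O$ makes $\int\Psi\Phi_{V'}^T$ symmetric, orthonormality shows that this matrix is $\cO(\|\Psi\|_{L^2}^2)$, and the lower bound follows from (A2).

\subsection{Two decay estimates}

The potential in $H_0$ tends to zero at infinity, so $\Phi_0$ decays exponentially. This potential is therefore $\cO(1/r)$.

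\begin{lemma}\label{lem:decay}
Let $I\subset\{1,\dots,N\}$ and $\kappa=\min_{i\in I}\kappa_i$. Assume that the functions $\psi_i\in H^2$, $i\in I$, satisfy
$$
(H_0-\epsilon_i)\psi_i+\sum_{k\in I}b_{ik}\psi_k=f_i\in\cY_\kappa,\qquad |b_{ik}|\le C/\jx .
$$
Then $\psi_i\in\cZ_\kappa$ for all $i\in I$.
\end{lemma}

\begin{proof}
Let $\psi=(\psi_i)_{i\in I}$ and $f=(f_i)_{i\in I}$. Kato's inequality gives $(-\Delta+\kappa^2-C/r)|\psi|\le2|f|$ for $r>R$, with $R$ large. Let $w\ge0$ be the convolution of $2|f|1_{r>R}$ with $e^{-\kappa r}/(4\pi r)$. Covering $\R^3$ with unit balls and using $|x-y|+|y|\ge|x|$, we get $w\preceq e^{-\kappa r}$. Moreover,
$$
(-\Delta+\kappa^2-C/r)(|\psi|-w)\le Cw/r,\qquad
(-\Delta+\kappa^2)(r^pe^{-\kappa r})=\Big(\frac{2\kappa(p+1)}r-\frac{p(p+1)}{r^2}\Big)r^pe^{-\kappa r}.
$$
For large $p$, the maximum principle outside a large ball therefore bounds $|\psi|-w$ by a multiple of $r^pe^{-\kappa r}$. Interior $W^{2,4}$ estimates conclude the proof.
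\end{proof}

In this lemma, the power of $\jx$ in the conclusion depends only on the one in the hypothesis. The constants are linear in $\|\psi\|_{H^2}$ and in the bounds on $f$.

\begin{lemma}\label{lem:ext}
Let $\kappa>0$, $\|q\|_*<\infty$, $g=r^{z/\kappa-1}e^{-\kappa r}$, and $P=-\frac12\Delta-\frac zr+q+\frac{\kappa^2}2$. There are $r_*$, $C$ and $\delta>0$ with the following properties. Let $h$ be continuous on $\{r\ge R\}$, locally $H^2$ in its interior, and vanishing at infinity.
\begin{enumerate}
\item If $R\ge r_*$, then
\begin{equation}\label{eq:max}
\sup_{r\ge R}\frac{|h|}g\le2\sup_{r=R}\frac{|h|}g+CR^{-1/2}\sup_{r\ge R}\frac{r^{3/2}|Ph|}g .
\end{equation}
\item If $R=r_*$ and $Ph=0$, then $u=h/g$ has a limit $A[h]\in C^1(\Sph)$, with
$$
\|u(r\,\cdot)-A[h]\|_{C^1(\Sph)}\le Cr^{-\delta}\sup_{r=r_*}|h|\qquad(r\ge r_*+1).
$$
Moreover $\partial_ru\to0$ uniformly, and $A[h]>0$ if $h>0$.
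\end{enumerate}
The constants are uniform when $\kappa$ stays in a compact subset of $(0,\infty)$ and $\|q\|_*$ stays bounded, and $r_*$ may be replaced by any larger number.
\end{lemma}

\begin{proof}
We have $Pg=\cO(r^{-3/2})g$ and $P(r^{-1/2}g)=(-\kappa/2+o(1))r^{-3/2}g$. For $b$ and then $r_*$ large, the functions $g^\pm=(1\pm br^{-1/2})g$ thus satisfy
\begin{equation}\label{eq:barriers}
\mp Pg^\pm\ge r^{-3/2}g,\qquad g/2\le g^\pm\le2g\qquad(r\ge r_*).
\end{equation}
We may also assume that the potential in $P$ is positive for $r\ge r_*$, so that the maximum principle holds there. On $\{r\ge R\}$, the function $s=2R^{-1/2}g^--r^{-1/2}g$ satisfies $0\le s\le2R^{-1/2}g$ and $Ps\ge\frac\kappa4r^{-3/2}g$. Comparing $\pm h$ with a combination of $g^-$ and $s$ gives~\eqref{eq:max}.

Now let $Ph=0$, with $\sup_{r=r_*}|h|=1$. By~\eqref{eq:max} and elliptic estimates, $u$ is bounded in $C^{1,1/2}$ on the unit balls of $\{r\ge r_*+1/2\}$. Let $\cR$ be a rotation of small angle $\theta$, and write $f_\pm=f\circ\cR^{\pm1}$ for any function $f$. Set $R=\theta^{-1/7}$. For $r_*+1\le r\le R$, the local bound gives
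\begin{equation}\label{eq:diffs}
|h_\pm-h|\le C\theta^{6/7}g,\qquad |h_+-2h+h_-|\le C\theta^{9/7}g .
\end{equation}
For $r\ge R$, we use the identities
\begin{align*}
P(h_\pm-h)&=-(q_\pm-q)h_\pm,\\
P(h_+-2h+h_-)&=-(q_+-2q+q_-)h-\sum_\pm(q_\pm-q)(h_\pm-h),
\end{align*}
together with $|q_\pm-q|\le C(\theta r^{-3/2}+r^{-10})$ and $|q_+-2q+q_-|\le C(\theta^2r^{-3/2}+r^{-10})$. In~\eqref{eq:max}, the terms in $r^{-10}$ contribute $CR^{-9}=C\theta^{9/7}$. Applying~\eqref{eq:max} to the first identity and then to the second, we extend~\eqref{eq:diffs} to all $r\ge r_*+1$. By the characterization of H\"older spaces by second differences, $u(r\,\cdot)$ is bounded in $C^{1,2/7}(\Sph)$.

For any large $R$, mollification gives $a\in C^2(\Sph)$ with $\|u(R\,\cdot)-a\|_{L^\infty}\le CR^{-1/4}$ and $\|a\|_{C^2}\le CR^{1/4}$. Since $|P(ag)|\le C\|a\|_{C^2}r^{-3/2}g$, estimate~\eqref{eq:max} for $h-ag$ yields
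$$
\|u(r\,\cdot)-u(R\,\cdot)\|_{L^\infty}\le CR^{-1/4}\qquad(r\ge R).
$$
Interpolation gives the convergence in $C^1(\Sph)$, with a power rate. The uniform convergence and the local $C^{1,1/2}$ bound imply $\partial_ru\to0$. If $h>0$, then $h\ge cg^+$ by the maximum principle, so $A[h]>0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:amp}}

Let $\cU$ be the closure of $C^\infty_{\rm c}(\R^3)$ for $\|\cdot\|_*$. It contains the continuous functions that decay exponentially, and the $C^2$ functions such that $|\nabla^kq|\le C\jx^{-2-k}$ for $k\le2$. If $\rho$ is continuous and $c>0$, then
\begin{equation}\label{eq:hartree}
q:=\rho\coul-\jx^{-1}\int\rho\quad\mbox{belongs to }\cU,\qquad \|q\|_*\le C\|e^{cr}\rho\|_{L^\infty},
\end{equation}
whenever the last norm is finite. Indeed, for $r\ge1$, the function $\int\rho(y)\zeta(4y/r)(|x-y|^{-1}-r^{-1})\,dy$ has $k$-th derivatives $\cO(r^{-2-k})$, and it differs from $\rho\coul-r^{-1}\int\rho$ by an exponentially small term.

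Outside a ball, we therefore have $H_0=-\frac12\Delta-z/r+q$ with $q\in\cU$, and Lemma~\ref{lem:ext} applies to each $\phi_i$. This proves Lemma~\ref{lem:amp}.

We record two consequences for later use.

\medskip\noindent
{\bf Continuity.} Let the nuclei vary continuously, and let $U$ vary continuously in $\cU$. The orbitals associated with simple eigenvalues then vary continuously in $H^2$, with locally uniform exponential decay, so that $\|q\|_*$ is locally bounded. On a fixed large sphere they vary continuously in $C^1$, by elliptic estimates. Since the rate in Lemma~\ref{lem:ext} is uniform, their amplitudes vary continuously in $C^1(\Sph)$.

\medskip\noindent
{\bf Radial potentials.} If $q$ is radial, a decaying solution $f(r)Y_l(\omega)$, with $Y_l$ a spherical harmonic, has a non-zero amplitude unless it vanishes outside a ball. To see this, include the centrifugal term in $q$. If $f(R)\neq0$ for some large $R$, then $f$ has a constant sign on $[R,\infty)$ by the maximum principle, and Lemma~\ref{lem:ext} applies.

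\subsection{Proof of Proposition~\ref{prop:ex}}

The first case follows from $A_N>0$.

In the second case, the amplitudes of the top level are the real spherical harmonics of some degree $l$, multiplied by a non-zero constant. If $l=0$, there is nothing to prove. If $l\ge1$, they form a map $A:\Sph\to\R^{2l+1}$ with constant non-zero length. For $j\le3$, the first $j$ components of $OA(\omega)$, as a function of $(O,\omega)\in O(2l+1)\times\Sph$, have $0$ as a regular value. By the parametric transversality theorem, (A3) holds for almost every choice of basis.

In the third case, $\phi_1$ is the lowest odd eigenfunction, so we may assume that it is positive for $x_3>0$. By Hopf's lemma, $\phi_1\ge c\,\omega_3g^+$ on a large upper hemisphere. By~\eqref{eq:barriers}, $P(\omega_3g^+)=\omega_3(Pg^++r^{-2}g^+)\le0$ for $x_3>0$ and large $r$. The inequality therefore extends outwards, and $A_1\ge c\,\omega_3$ for $\omega_3\ge0$. Thus the odd function $A_1$ vanishes exactly on the equator, with non-zero gradient. As $A_2>0$, (A3) holds.

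For the diatomic ion, rescale $\Phi$ as $Z^{3/2}\Phi(Z\,\cdot)$. The nuclei now have unit charges and positions $(0,0,\pm a)$. The Hartree term is multiplied by $1/Z$, and $v_\xc$ becomes $Z^{-2}v_\xc(Z^3\,\cdot)$, which satisfies~\eqref{eq:xc} with constants $C_k/Z$. For $Z=\infty$ the problem is linear. For large $a$, its two lowest eigenvalues are separated from the rest of the spectrum, with one even and one odd eigenfunction~\cite{MS}. Hence (A1) and (A2) hold for $Z=\infty$. They persist for large $Z$ by the proof of Lemma~\ref{lem:IFT}, and the reflection symmetry persists by local uniqueness.

\subsection{Proof of Theorem~\ref{th:generic}}

By the continuity of the amplitudes, the required property is open in a ball of $\cU$. Since $C^\infty_{\rm c}$ is dense in $\cU$, it suffices to prove that this property is dense in the ball of $\cU$.

\medskip\noindent
{\bf Step 1:} reduction to a linear problem.

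Let $U'\in\cU$ be small, and let $H$ and $\rho$ be the Hamiltonian and the density of the ground state of $V+U'$. For small $w\in\cU$, let $\rho^w$ be the density of the $N$ lowest eigenfunctions of $H+w$. These eigenfunctions solve~\eqref{eq:KS} for the potential $V+U^w$, where
$$
U^w=U'+w-(\rho^w-\rho)\coul-v_\xc(\rho^w)+v_\xc(\rho).
$$
As $w\to0$, we have $\|e^{cr}(\rho^w-\rho)\|_{L^\infty}\to0$ for some $c>0$. By~\eqref{eq:hartree} and~\eqref{eq:xc}, $U^w\to U'$ in $\cU$. By local uniqueness, these eigenfunctions form the ground state of $V+U^w$. It is thus enough to find arbitrarily small $w$ for which the $N$ lowest eigenvalues of $H+w$ are simple and (A3) holds.

We first choose $w$ so that the potential is exactly $-z/r$ outside a ball. By first-order perturbation theory, small additional potentials in $C^\infty_{\rm c}$ make the $N$ lowest eigenvalues simple and ensure that no $z/\kappa_i$ is a positive integer. We denote the resulting operator and eigenfunctions by $H$ and $\phi_i$ again.

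\medskip\noindent
{\bf Step 2:} the amplitudes in a pure Coulomb tail.

Let $h$ be a decaying solution of $(H-\epsilon_i)h=0$ outside a ball, and let $\Omega$ be a generator of rotations. Then $\Omega^kh$ is also such a solution, and $\Omega^kA[h]=A[\Omega^kh]$. By~\eqref{eq:max} and interior estimates, $h\mapsto A[h]$ is continuous from boundary values in $L^\infty$ to $C^k(\Sph)$, for every $k$. Since $h$ is real analytic, we also get $|\Omega^kA[h]|\le C^{k+1}k!$, so that $A[h]$ is analytic along great circles.

If $A_i$ were identically zero, each spherical harmonic component of $\phi_i$ would vanish outside a ball, by the remark on radial potentials. By uniqueness for the radial equations, this ball can be taken to be the same for all components, which contradicts unique continuation. Hence the zero set of $A_i$ has empty interior.

Fix $\omega_0\in\Sph$, and consider the Coulomb wave
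$$
\Gamma_i(x)=e^{\kappa_i\omega_0\cdot x}\,{}_1F_1\big(z/\kappa_i;1;-\kappa_i(r+\omega_0\cdot x)\big).
$$
By Kummer's equation, it solves $(-\frac12\Delta-z/r-\epsilon_i)\Gamma_i=0$. When $a$ is not a positive integer, ${}_1F_1(a;1;-s)\sim s^{-a}/\Gamma(1-a)$ as $s\to+\infty$, and its derivative is $\cO(s^{-a-1})$. By Lemma~\ref{lem:ext}, $h=g_i(A[h]+o(1))$ and $\partial_rh=-\kappa_ig_i(A[h]+o(1))$. Laplace's method then gives
$$
\lim_{R\to\infty}\frac12\int_{r=R}(h\,\partial_r\Gamma_i-\Gamma_i\,\partial_rh)=c_iA[h](\omega_0),\qquad c_i\ne0 .
$$
Let $\chi=1-\zeta_R$ with $R$ large, so that $f_i=(H-\epsilon_i)(\chi\Gamma_i)$ has compact support. For all $h\in H^2$ such that $(H-\epsilon_i)h$ has compact support, Green's formula yields
\begin{equation}\label{eq:green}
c_iA[h](\omega_0)=\int\chi\Gamma_i\,(H-\epsilon_i)h-\int f_ih .
\end{equation}

\medskip\noindent
{\bf Step 3:} the amplitudes can be moved independently.

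Let $j\le\min(N,3)$, and let $\omega_0$ be a common zero of $A_1,\dots,A_j$. For $i\le j$, formula~\eqref{eq:green} with $h=\phi_i$ shows that $f_i\perp\phi_i$. Hence $f_i=(H-\epsilon_i)k_i$ for some $k_i\in H^2$, and $k_i=\cO(g_i)$ at infinity.

Let $w\in C^\infty_{\rm c}$ satisfy $\int w\phi_i^2=0$ for all $i\le N$. The first-order variation $\psi_i$ of $\phi_i$ under the perturbation $w$ solves $(H-\epsilon_i)\psi_i=-w\phi_i$. By~\eqref{eq:green},
$$
c_iA[\psi_i](\omega_0)=-\int w\,\phi_i(\chi\Gamma_i-k_i)\qquad(i\le j).
$$
Choose $\omega'\ne\omega_0$ close to $\omega_0$ such that no $A_i$ vanishes at $\omega'$. Along the ray of direction $\omega'$, the functions $\phi_i(\chi\Gamma_i-k_i)$, $i\le j$, and $\phi_i^2$, $i\le N$, have the exact exponential decay rates $\kappa_i(1-\omega_0\cdot\omega')$ and $2\kappa_i$. These rates are all distinct, so the functions are linearly independent. It follows that $(A[\psi_i](\omega_0))_{i\le j}$ takes all values in $\R^j$ as $w$ varies.

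By compactness, one finite-dimensional subspace of $C^\infty_{\rm c}$ achieves this for all $j$ and all common zeros $\omega_0$. We enlarge it so that $w\mapsto(\int w\phi_i^2)_{i\le N}$ is onto. In this subspace, the small potentials $w$ that leave $\epsilon_1,\dots,\epsilon_N$ unchanged form a manifold. On the product of this manifold with $\Sph$, the map $(w,\omega)\mapsto(A_i^w(\omega))_{i\le j}$ is smooth by Step~2. It has $0$ as a regular value for small $w$. By the parametric transversality theorem, (A3) holds for almost every small $w$ in the manifold.

\subsection{Proof of Lemma~\ref{lem:lin}}

{\bf Step 1:} preliminaries.

By Lemma~\ref{lem:decay}, $\phi_i\in\cZ_{\kappa_i}$. Differentiating~\eqref{eq:KS} and using $|\nabla(G(\Phi_0))|\le C|\nabla\Phi_0|$, we find that $\nabla\Phi_0$ satisfies the bounds of $\cZ_{\kappa_1}$ away from the nuclei. Hence $X\cdot\nabla\Phi_0\in(\cZ_{\kappa_1})^N$ for every $X$ satisfying (ii). Such an $X$ also satisfies
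\begin{equation}\label{eq:lip}
|X(x)-X(y)|\le C\jx^m\langle y\rangle^m|x-y|.
\end{equation}
Therefore $h_X\preceq1$, and $(\cT X)_i\in\cY_{\kappa_i}$.

Apply $X\cdot\nabla$ to the equation $H_0\Phi_0=\Lambda_0\Phi_0$. An integration by parts gives $X\cdot\nabla(\rho_0\coul)=(X\cdot\nabla\rho_0)\coul+h_X$, and we obtain
\begin{equation}\label{eq:cov}
\cL(X\cdot\nabla\Phi_0)+\cT X=0 .
\end{equation}
Since $\int{\rm div}(X\phi_i\phi_j)=0$, the triple $(X\cdot\nabla\Phi_0,X,0)$ solves~\eqref{eq:lin} with $F=0$ and $S=0$.

Let $\nabla_S=r\nabla-x\partial_r$ be the angular gradient, and set
$$
e_1=r\nabla_Su_1,\qquad e_2=\omega\times e_1,\qquad \tau=\omega\cdot(\nabla_Su_1\times\nabla_Su_2).
$$
These two fields are tangent to the spheres and satisfy the bounds of $\cZ_0$ for $r\ge r_0$. We have
$$
e_1\cdot\nabla\phi_1=g_1|\nabla_Su_1|^2,\qquad e_2\cdot\nabla\phi_1=0,\qquad e_2\cdot\nabla\phi_2=g_2\tau .
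$$
By (A3) and Lemma~\ref{lem:amp}, there is $c>0$ such that, for $r\ge r_0$,
\begin{equation}\label{eq:lower}
Q_1:=u_1^2+|\nabla_Su_1|^2\ge c,\qquad Q_2:=u_1^2+u_2^2+\tau^2\ge c,\qquad u_1^2+u_2^2+u_3^2\ge c .
\end{equation}
Here and below, the statements that involve an index larger than $N$ are omitted. We put $\chi=1-\zeta_{r_0}$.

\medskip\noindent
{\bf Step 2:} a bootstrap property.

\emph{Let $(\Psi,X,M)$ solve the first equation of~\eqref{eq:lin}, with $\Psi\in H^2$, $F\in\prod_i\cY_{\kappa_i}$, and $X,M$ satisfying (ii) and (iii). If $\psi_k\preceq|\Phi_0|$ for all $k<j$, then $\psi_i\in\cZ_{\kappa_j}$ for all $i\ge j$.}

Indeed, for $i\ge j$, the equation reads
\begin{multline*}
(H_0-\epsilon_i)\psi_i+\sum_{k\ge j}2v_\xc'(\rho_0)\phi_i\phi_k\,\psi_k\\
=F_i+(M\Phi_0)_i-(\cT X)_i-2\Big((\Phi_0\cdot\Psi)\coul+v_\xc'(\rho_0)\sum_{k<j}\phi_k\psi_k\Big)\phi_i .
\end{multline*}
The factor multiplying $\phi_i$ on the right is $\preceq1$, by~\eqref{eq:xc} and the hypothesis. By (iii) and Step~1, the right-hand side is in $\cY_{\kappa_i}\subset\cY_{\kappa_j}$. The coefficients $2v_\xc'(\rho_0)\phi_i\phi_k$ on the left are $\cO(\rho_0^{1/3})$, so Lemma~\ref{lem:decay} applies.

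We use this property at once, with $j=2$, for the triple $(\chi e_2\cdot\nabla\Phi_0,\chi e_2,0)$, in which $\psi_1=0$. It shows that $\chi g_2\tau\in\cZ_{\kappa_2}$. Thus $\tau$ satisfies the bounds of $\cZ_0$ for $r\ge r_0$.

\medskip\noindent
{\bf Step 3:} proof of the first statement.

Since~\eqref{eq:iso} is an isomorphism, there is a solution $(\Psi^{(0)},0,M)$ of~\eqref{eq:lin} with $\Psi^{(0)}\in H^2$. For antisymmetric $B$, we have $\cL(B\Phi_0)=[B,\Lambda_0]\Phi_0$. Adding $B\Phi_0$ to $\Psi^{(0)}$ therefore leaves $S$ unchanged and adds $(\epsilon_j-\epsilon_i)B_{ij}$ to $M_{ij}$. We choose $B$ so that (iii) holds. By Step~2 with $j=1$, $\Psi^{(0)}\in(\cZ_{\kappa_1})^N$.

We now correct the first component. Set
$$
X^{(1)}=-\chi\,\frac{\psi_1^{(0)}}{g_1}\,\frac{e_1}{Q_1},\qquad \Psi^{(1)}=\Psi^{(0)}+X^{(1)}\cdot\nabla\Phi_0 .
$$
The field $X^{(1)}$ satisfies (ii), and $(\Psi^{(1)},X^{(1)},M)$ solves~\eqref{eq:lin} by~\eqref{eq:cov}. For $r\ge2r_0$,
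$$
\psi_1^{(1)}=\psi_1^{(0)}\,\frac{u_1^2}{Q_1}\preceq g_1|u_1|=|\phi_1| .
$$
As $|\Phi_0|$ is bounded below on compact sets, $\psi_1^{(1)}\preceq|\Phi_0|$ on $\R^3$. By Step~2 with $j=2$, $\psi_2^{(1)}\in\cZ_{\kappa_2}$.

Next we correct the second component. Set
$$
X^{(2)}=-\chi\,\frac{\psi_2^{(1)}}{g_2}\,\frac{\tau e_2}{Q_2},\qquad \Psi=\Psi^{(1)}+X^{(2)}\cdot\nabla\Phi_0,\qquad X=X^{(1)}+X^{(2)} .
$$
Again $X$ satisfies (ii), and $(\Psi,X,M)$ solves~\eqref{eq:lin}. The first component is unchanged. For $r\ge2r_0$,
$$
\psi_2=\psi_2^{(1)}\,\frac{u_1^2+u_2^2}{Q_2}\preceq g_2(|u_1|+|u_2|)\preceq|\Phi_0| .
$$
By Step~2 with $j=3$ and by~\eqref{eq:lower}, the remaining components satisfy
$$
\psi_i\preceq g_3\preceq g_3(|u_1|+|u_2|+|u_3|)\preceq|\Phi_0|\qquad(i\ge3,\ r\ge r_0).
$$
Thus $|\Psi|\preceq|\Phi_0|$. Step~2 now applies for every $j$ and gives $\psi_j\in\cZ_{\kappa_j}$. The triple is admissible, and the construction is linear in $(F,S)$.

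\medskip\noindent
{\bf Step 4:} proof of the second statement.

The vector $-F_\alpha$ is the coefficient of $\beta^\alpha$ in $\cF$, computed with the triple of index $\alpha$ set to zero. We first show that each Taylor coefficient of positive order of the potential~\eqref{eq:vtilde} is $\preceq1$.
\begin{itemize}
\item Near $R_k$, we have $\Theta(x)=x+T_k\beta$, so the singular part of $V_\beta\circ\Theta$ does not depend on $\beta$. The other terms are smooth and tempered.
\item By~\eqref{eq:lip}, the coefficients of $|\Theta(x)-\Theta(y)|^{-1}$ are bounded by $C\jx^m\langle y\rangle^m/|x-y|$. Those of $|\widetilde\Phi|^2J_\Theta$ decay exponentially.
\item The coefficients of $v_\xc(|\widetilde\Phi|^2)$ are sums of terms $v_\xc^{(k)}(\rho_0)\varrho_1\cdots\varrho_k$, where each $\varrho_l$ is a coefficient of $|\widetilde\Phi|^2$. By admissibility, $\varrho_l\preceq\rho_0$. By~\eqref{eq:xc}, each term is $\preceq\rho_0^{1/3}$.
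\end{itemize}
In the $i$-th component of $\cF$, these coefficients multiply elements of $\cZ_{\kappa_i}$.

Next, $\Delta_\Theta=\sum a^{bc}\partial_b\partial_c+\sum a^c\partial_c$. Here $a^{bc}$ is a smooth function of $\nabla\Theta$, and $a^c$ is a smooth function of $\nabla\Theta$ contracted with $\nabla^2\Theta$. Their Taylor coefficients are respectively $\preceq1$ and in $\cY_0$, and they are smooth on $B_{r_0}$. These operators therefore map $\cZ_{\kappa_i}$ into $\cY_{\kappa_i}$.

Finally, by (iii), the $i$-th component of $\Lambda\widetilde\Phi$ involves only indices $j$ with $\kappa_j\ge\kappa_i$. Hence $(F_\alpha)_i\in\cY_{\kappa_i}$. The integrand defining $S_\alpha$ decays exponentially, so $S_\alpha$ is finite.

\subsection{Proof of Theorem~\ref{th:main}}

{\bf Step 1:} proof of statement 1.

We first treat $L$ as a large parameter independent of $\beta$. The truncated triples $(\zeta_L\Psi_\alpha,\zeta_LX_\alpha,M_\alpha)$ are admissible, with bounds uniform in $L$. The truncated corrections are supported in $B_{2L}$. Hence there is $m$ such that, for $|\beta|\le L^{-m}$,
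\begin{equation}\label{eq:small}
|\widetilde\Phi_\beta-\Phi_0|\le L^{-1}|\Phi_0|,\qquad \|\Theta_\beta-{\rm id}\|_{W^{1,\infty}}+\|\nabla^2\Theta_\beta\|_{L^4}\le L^{-1}.
\end{equation}
In particular, $\Theta_\beta$ is a $C^1$ diffeomorphism, and
$$
|\widetilde\Phi_\beta|\ge\frac12|\Phi_0|,\qquad |\Theta_\beta(x)-\Theta_\beta(y)|\ge\frac12|x-y| .
$$
With these two lower bounds, the estimates of Step~4 of the previous proof apply to the $\beta$-derivatives at every point of the ball $|\beta|\le L^{-m}$. Thus $(\cF,\cN)$ is a smooth function of $\beta$ on this ball, with values in $L^2\times\R^{N\times N}$. Each of its derivatives is bounded independently of $L$.

Without the cut-off, the Taylor coefficients of $(\cF,\cN)$ of order at most $n$ vanish. The cut-off modifies the local terms only for $r\ge L$, where they are exponentially small. It modifies the integrals only through the region $|y|\ge L$, where the integrands are exponentially small. These coefficients are therefore $\cO(e^{-cL})$, and Taylor's formula gives
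$$
\|\cF\|_{L^2}+|\cN|\le C\big(|\beta|^{n+1}+e^{-cL}\big).
$$
We now take $L=|\beta|^{-1/m}$. The residuals of $(\Phi^{[n]}_\beta,\Lambda^{[n]}_\beta)$ in~\eqref{eq:KS} are $\cF\circ\Theta_\beta^{-1}$ and $\cN$, so they are $\cO(|\beta|^{n+1})$.

For the energy, put $\Xi=(I+\cN)^{-1/2}\widetilde\Phi_\beta$ and $\Theta=\Theta_\beta$. A change of variables gives
\begin{align*}
E(\widehat\Phi^{[n]}_\beta,V_\beta)={}&\int\Big(\frac12|\nabla\Xi\,(\nabla\Theta)^{-1}|^2+(V_\beta\circ\Theta)|\Xi|^2+e_\xc(|\Xi|^2)\Big)J_\Theta\\
&+\frac12\iint\frac{(|\Xi|^2J_\Theta)(x)\,(|\Xi|^2J_\Theta)(y)}{|\Theta(x)-\Theta(y)|}\,dx\,dy .
\end{align*}
At fixed $L$, we have $|\Xi|\ge|\Phi_0|/4$, and every $\beta$-derivative of $\Xi$ is $\preceq|\Phi_0|$. Since $|t^ke_\xc^{(k)}(t)|\le C_kt^{4/3}$, the same argument applies. The right-hand side has $\beta$-derivatives bounded uniformly in $L$, and its Taylor coefficients are within $\cO(e^{-cL})$ of those obtained without the cut-off. This proves~\eqref{eq:Eexp}, with coefficients that may at this stage depend on $n$.

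\medskip\noindent
{\bf Step 2:} proof of statement 2.

We have $\widetilde\Phi_\beta\to\Phi_0$ in $H^2$. By~\eqref{eq:small}, the chain rule and the embedding $H^1\subset L^4$, it follows that $\Phi^{[n]}_\beta\to\Phi_0$ in $H^2$. Moreover $V_\beta\to V$ in $L^2+L^\infty$. The third statement of Lemma~\ref{lem:IFT} then gives~\eqref{eq:orb}.

As $\widehat\Phi^{[n]}_\beta-\Phi^{[n]}_\beta=\cO(|\beta|^{n+1})$ in $H^2$, the second statement of Lemma~\ref{lem:IFT} gives~\eqref{eq:Wigner}. The coefficients in~\eqref{eq:Eexp} are thus the Taylor coefficients of $\cE(V_\beta)$, and they do not depend on $n$.

Finally, for $f\in C^\infty_{\rm b}$,
$$
\int f|\Phi_\beta|^2=\int(f\circ\Theta_\beta)|\widetilde\Phi_\beta|^2J_{\Theta_\beta}+\cO(|\beta|^{n+1}),
$$
and the last integral is expanded as in Step~1.

\medskip\noindent
{\bf Step 3:} proof of statement 3.

Fix $n$. The solution operator of Lemma~\ref{lem:lin} is linear and does not depend on the $W_j$. Each coefficient in~\eqref{eq:Eexp} is therefore a polynomial in $(W_1,\dots,W_d)$. For every $p$, the above estimates bound its multilinear terms by the norms
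$$
\max_{k\le2n+1}\|\jx^{-p}\nabla^kW_j\|_{L^\infty}.
$$
If $W_j$ is tempered with exponent $m_0<p$, the corresponding norm of $W_j-\zeta_RW_j$ is $\cO(R^{m_0-p})$. Since $p$ is arbitrary, statement~3 follows. It also shows that the $\cE_\alpha$ are independent of $n$ for all tempered $W_j$.

\medskip\noindent
{\bf Step 4:} proof of statement 4.

Let $\beta_0$ range over a small closed ball, chosen independently of $n$. The potentials $V_{\beta_0}$ have the same form as $V$. By Lemma~\ref{lem:IFT} and the continuity of the amplitudes, their ground states satisfy (A1)--(A3), and they form a compact subset of $H^2$.

The following quantities are controlled uniformly in $\beta_0$: the inverse of~\eqref{eq:iso}; the gaps between the $\epsilon_i$, used in the choice of $B$; the lower bound on the density in $B_{2r_0}$; the constants in Lemmas~\ref{lem:decay} and~\ref{lem:ext}; and hence $r_0$ and $c$ in~\eqref{eq:lower}. Together with the bounds on the potentials, these are the only data entering Steps~1 and~2. For each $n$, we thus obtain polynomials $P_{\beta_0}$ of degree at most $2n+1$ such that
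$$
|\cE(V_{\beta_0+h})-P_{\beta_0}(h)|\le C_n|h|^{2n+2}
$$
for small $h$, uniformly in $\beta_0$.

The finite differences of order $2n+2$ and step $h$ of $\beta\mapsto\cE(V_\beta)$ are therefore $\cO(|h|^{2n+2})$. It follows that its directional derivatives of order $2n+2$, in the sense of distributions, are bounded. These span all the derivatives of that order. As $n$ is arbitrary, the function is $C^\infty$.

\subsection{Proof of Theorem~\ref{th:failure}}

If $A_1$ has no zero, then $g_1\le C|\Phi_0|$ for large $r$. The solution $(\Psi^{(0)},0,M)$ in the proof of Lemma~\ref{lem:lin} is then already admissible, so we can take all $X_\alpha=0$. Up to an exponentially small term in $H^2$, $\Phi^{[n]}_\beta$ is a polynomial in $\beta$, and the first statement follows from~\eqref{eq:orb}.

Assume now that $A_1$ has a zero. By (A3), there is $\omega_0$ such that $A_1(\omega_0)=0$, $\nabla_SA_1(\omega_0)\ne0$ and $A_2(\omega_0)\ne0$. By Lemma~\ref{lem:amp}, for large $r$ there are points $x_r$ with $|x_r|=r$, $\phi_1(x_r)=0$ and $x_r/r\to\omega_0$. Note that $\phi_i(x_r)=o(g_1(r))$ for all $i$.

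The first-order response $(\dot\Phi,M)$ to a potential $W$ is the solution of
\begin{equation}\label{eq:first}
\cL\dot\Phi-M\Phi_0=-W\Phi_0,\qquad\int\dot\Phi\Phi_0^T=0 .
\end{equation}
We define $\cV$ as the linear space of those $W\in C^\infty_{\rm c}$ for which $\dot\phi_1(x_r)=o(g_1(r))$.

\medskip\noindent
{\bf Step 1:} the subspace $\cV$ is proper.

Let $\cB$ be the space of continuous functions $W$ such that $\jx^{3/2}|W\Phi_0|/g_1(\jx)$ tends to zero at infinity, normed by the supremum of this quantity. The space $C^\infty_{\rm c}$ is dense in $\cB$. By~\eqref{eq:iso} and Lemma~\ref{lem:decay},
$$
|M|\le C\|W\|_\cB,\qquad |\dot\Phi|\le C\|W\|_\cB\,\jx^me^{-\kappa_1r}.
$$
Since $\int\Phi_0\cdot\dot\Phi=0$, the potential $(\Phi_0\cdot\dot\Phi)\coul$ is $\cO(r^{-2})$. If $M_{11}=0$, the first component of~\eqref{eq:first} therefore gives $|(H_0-\epsilon_1)\dot\phi_1|\le C\|W\|_\cB\,r^{-3/2}g_1$ for large $r$. By~\eqref{eq:max}, $|\dot\phi_1|\le C\|W\|_\cB\,g_1$ for large $r$.

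The kernel of the continuous linear form $W\mapsto M_{11}$ contains a dense set of functions in $C^\infty_{\rm c}$. It is thus enough to find $W\in\cB$ with $M_{11}=0$ and $\liminf\dot\phi_1(x_r)/g_1(r)>0$.

Let $h\in H^2$ coincide, outside a ball $B$, with a positive solution of $(H_0-\epsilon_1)h=0$. Such a function is obtained by solving an exterior Dirichlet problem and cutting off, and $h\ge cg_1$ at infinity. The function $f=(H_0-\epsilon_1)h$ is supported in $B$ and orthogonal to $\phi_1$. The zero set of $\phi_1$ is negligible, by unique continuation. Hence, for any $\eta>0$, there is $w\in C^\infty_{\rm c}(B)$ with $\int w\phi_1^2=0$ and $\|w\phi_1+f\|_{L^2}\le\eta$.

Let $M=\int w\Phi_0\Phi_0^T$. By (A1), there is $\dot\Phi\in H^2$ with
$$
(H_0-\Lambda_0)\dot\Phi+w\Phi_0=M\Phi_0,\qquad\int\dot\Phi\Phi_0^T=0 .
$$
Up to a linear combination of the $\phi_i$, the function $\dot\phi_1-h$ is the solution $h'\perp\phi_1$ of $(H_0-\epsilon_1)h'=-(w\phi_1+f)$. We have $\|h'\|_{H^2}\le C\eta$, so $|h'|\le C\eta g_1$ at infinity by~\eqref{eq:max}. For small $\eta$, we get $\liminf\dot\phi_1(x_r)/g_1(r)>0$. Finally, $(\dot\Phi,M)$ solves~\eqref{eq:first} for
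$$
W=w-2(\Phi_0\cdot\dot\Phi)\coul-2v_\xc'(\rho_0)\,\Phi_0\cdot\dot\Phi .
$$
This potential belongs to $\cB$, by Lemma~\ref{lem:decay} and~\eqref{eq:xc}, and $M_{11}=0$.

\medskip\noindent
{\bf Step 2:} consequence of an expansion.

Let $W\notin\cV$. Assume, for a contradiction, that $\gamma_\beta$ has an expansion of order $\sigma>\sigma_*$. Fix an integer $n\ge\sigma$.

The map $T\mapsto T\Phi_0$ is bounded from $\gS_{1,1}$ to $H^1$, because $|\nabla|^{-1}\Phi_0\in L^2$. As $\int\Phi_\beta\Phi_0^T$ is symmetric and positive,
$$
\Phi_\beta=\Big(\int(\gamma_\beta\Phi_0)(\gamma_\beta\Phi_0)^T\Big)^{-1/2}\gamma_\beta\Phi_0 .
$$
Hence $\Phi_\beta$ has an expansion of order $\sigma$ in $H^1$.

On $B_{r_0}$, $\Phi^{[n]}_\beta$ is a polynomial in $\beta$, and the $\phi_i$ are linearly independent. Integrating~\eqref{eq:orb} against $\Phi_0^T$ on this ball, we see that $O_\beta$ has an expansion of order $\sigma$. By~\eqref{eq:orb} again, so has $\Lambda_\beta$. Therefore
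$$
G(\Phi_\beta)=\Lambda_\beta\Phi_\beta-\Big(-\frac12\Delta+V+\beta W+|\Phi_\beta|^2\coul\Big)\Phi_\beta
$$
has an expansion of order $\sigma$ in $H^{-1}$. Its $n$-th finite difference satisfies
\begin{equation}\label{eq:upper}
\|D_\beta\|_{H^{-1}}\le C|\beta|^\sigma,\qquad D_\beta:=\sum_{j=0}^n(-1)^j\binom nj\,G(\Phi_{j\beta}).
\end{equation}

\medskip\noindent
{\bf Step 3:} the profile near the nodal surface.

We let $r\to\infty$ along a sequence on which $|\dot\phi_1(x_r)|\ge cg_1(r)$. Let $(\Psi,X,M)$ be the admissible triple of order one. By construction, $\Psi-X\cdot\nabla\Phi_0-\dot\Phi$ is a constant matrix applied to $\Phi_0$. Since $|\Psi|\preceq|\Phi_0|$, it follows that
$$
X(x_r)\cdot\nabla\phi_1(x_r)=-\dot\phi_1(x_r)+o(g_1(r)).
$$
We define $\mu$, $\xi$, $\nu$, $\ell$ and $\beta$ by
$$
\mu=|\Phi_0(x_r)|,\quad \xi=\frac{\Phi_0(x_r)}\mu,\quad \nu=\frac{\nabla\phi_1(x_r)}{|\nabla\phi_1(x_r)|},\quad \ell=\frac\mu{|\nabla\phi_1(x_r)|},\quad -\beta X(x_r)\cdot\nabla\phi_1(x_r)=\mu .
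$$
By the choice of $\omega_0$, we have $\mu\ge cg_2(r)$ and $|\nabla\phi_1(x_r)|\ge cg_1(r)/r$. Combined with the upper bounds from $\cZ_{\kappa_i}$, this gives
\begin{equation}\label{eq:scales}
\mu=e^{-\kappa_2r+\cO(\log r)},\qquad \ell,\ |\beta|=e^{-(\kappa_2-\kappa_1)r+\cO(\log r)}.
\end{equation}

Let $p$ be large. On the ball $B(x_r,2r^{-p})$, the oscillations of $\nabla\phi_1/g_1(r)$, of $X$, and of $\phi_i/\mu$ for $i\ge2$ are at most $r^{C-p/4}$, with $C$ independent of $p$. In particular, the nodal set of $\phi_1$ in this ball is a graph of small slope. Its part in $B(x_r,r^{-p})$ contains $N_r\ge c(r^{-p}/\ell)^2$ points $x'$ at mutual distances at least $2\ell$.

Let $x'$ be one of these points, and let $x=x'+\ell y$ with $|y|\le1$. For $0\le j\le n$, the cut-off $\zeta_L$ equals $1$ near $x$, so that
$$
\Theta_{j\beta}^{-1}(x)=x-j\beta X(x)+\cO(r^C\beta^2),\qquad |\widetilde\Phi_{j\beta}-\Phi_0|\le r^C|\beta|\,|\Phi_0|\quad\mbox{near }x .
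$$
Moreover, $|\beta|^{n+1}=o(\mu)$, because $n>\kappa_2/(\kappa_2-\kappa_1)$. From~\eqref{eq:orb}, the embedding $H^2\subset L^\infty$, and $O_{j\beta}\to I$, we obtain
$$
\mu^{-1}\Phi_{j\beta}(x'+\ell y)=(\nu\cdot y+j)\,{\bf e}+\xi+o(1),\qquad {\bf e}=(1,0,\dots,0)^T,
$$
uniformly in $x'$ and $y$. The unit vector $\xi$ is orthogonal to $\bf e$. By the assumption on $v_\xc$,
$$
\xi\cdot D_\beta(x'+\ell y)=-c_0\,\mu^{5/3}\big(\varphi(\nu\cdot y)+o(1)\big),\qquad \varphi(s)=\sum_{j=0}^n(-1)^j\binom nj\big(1+(s+j)^2\big)^{1/3}.
$$
The function $\varphi$ is real analytic. It is not identically zero, since it behaves like a non-zero multiple of $s^{2/3-n}$ at infinity.

We test $D_\beta$ against
$$
\xi\sum_{x'}\varphi\Big(\nu\cdot\frac{x-x'}\ell\Big)\,\zeta\Big(\frac{2(x-x')}\ell\Big).
$$
The terms of this sum have disjoint supports. The pairing is at least $c\mu^{5/3}N_r\ell^3$ in absolute value, and the $H^1$ norm of the test function is at most $C(N_r\ell)^{1/2}$. By~\eqref{eq:scales},
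$$
\|D_\beta\|_{H^{-1}}\ge c\,r^{-p}\mu^{5/3}\ell^{3/2}=|\beta|^{\sigma_*+o(1)} .
$$
This contradicts~\eqref{eq:upper} and completes the proof.

\begin{thebibliography}{99}

\bibitem{Ali} S.~Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, \emph{Comm. Partial Differential Equations} 14 (1989) 173--230.

\bibitem{AC} A.~Anantharaman and E.~Canc\`es, Existence of minimizers for Kohn-Sham models in quantum chemistry, \emph{Ann. Inst. H. Poincar\'e C} 26 (2009) 2425--2455.

\bibitem{Ang} J.~G.~\'Angy\'an, Wigner's $(2n+1)$ rule for nonlinear Schr\"odinger equations, \emph{J. Math. Chem.} 46 (2009) 1--14.

\bibitem{BGT} S.~Baroni, P.~Giannozzi and A.~Testa, Green's-function approach to linear response in solids, \emph{Phys. Rev. Lett.} 58 (1987) 1861--1864.

\bibitem{CL} E.~Canc\`es and C.~Le Bris, On the perturbation methods for some nonlinear quantum chemistry models, \emph{Math. Models Methods Appl. Sci.} 8 (1998) 55--94.

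\bibitem{CLew} E.~Canc\`es and M.~Lewin, The dielectric permittivity of crystals in the reduced Hartree-Fock approximation, \emph{Arch. Ration. Mech. Anal.} 197 (2010) 139--177.

\bibitem{CM14} E.~Canc\`es and N.~Mourad, A mathematical perspective on density functional perturbation theory, \emph{Nonlinearity} 27 (2014) 1999--2033; arXiv:1405.1348.

\bibitem{CM16} E.~Canc\`es and N.~Mourad, Existence of a type of optimal norm-conserving pseudopotentials for Kohn-Sham models, \emph{Commun. Math. Sci.} 14 (2016) 1315--1352.

\bibitem{CM18} E.~Canc\`es and N.~Mourad, A numerical study of the extended Kohn-Sham ground states of atoms, arXiv:1702.01004.

\bibitem{Chen} H.~Chen, X.~Gong, L.~He, Z.~Yang and A.~Zhou, Numerical analysis of finite dimensional approximations of Kohn-Sham models, arXiv:1108.1891.

\bibitem{DG} F.~Della Sala and A.~G\"orling, Asymptotic behavior of the Kohn-Sham exchange potential, \emph{Phys. Rev. Lett.} 89 (2002) 033003.

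\bibitem{Gon} X.~Gonze, Adiabatic density-functional perturbation theory, \emph{Phys. Rev. A} 52 (1995) 1096--1114.

\bibitem{GV} X.~Gonze and J.-P.~Vigneron, Density-functional approach to nonlinear-response coefficients of solids, \emph{Phys. Rev. B} 39 (1989) 13120--13128.

\bibitem{GGB} P.~Gori-Giorgi, T.~G\'al and E.~J.~Baerends, Asymptotic behaviour of the electron density and the Kohn-Sham potential in case of a Kohn-Sham HOMO nodal plane, \emph{Mol. Phys.} 114 (2016) 1086--1097.

\bibitem{HHS} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and J.~Swetina, Asymptotics and continuity properties near infinity of solutions of Schr\"odinger equations in exterior domains, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987) 247--280.

\bibitem{Hun} W.~Hunziker, Distortion analyticity and molecular resonance curves, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 45 (1986) 339--358.

\bibitem{KN} D.~Kinderlehrer and L.~Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa} 4 (1977) 373--391.

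\bibitem{Lev} A.~Levitt, Screening in the finite-temperature reduced Hartree-Fock model, arXiv:1810.03342.

\bibitem{MS} J.~D.~Morgan III and B.~Simon, Behavior of molecular potential energy curves for large nuclear separations, \emph{Int. J. Quantum Chem.} 17 (1980) 1143--1166.

\bibitem{PW} J.~P.~Perdew and Y.~Wang, Accurate and simple analytic representation of the electron-gas correlation energy, \emph{Phys. Rev. B} 45 (1992) 13244--13249.

\bibitem{Uhl} K.~Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976) 1059--1078.

\end{thebibliography}

\end{document}
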